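# A short proof of the viscoelastic von Kármán limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedrich and Kružík proved that time-discrete solutions of three-dimensional Kelvin–Voigt viscoelasticity converge to a viscoelastic von Kármán plate evolution as the thickness and the time step tend to zero. We give a short proof of their theorem in full. Each implicit time step is compared with one explicit step along a fixed Kirchhoff–Love field. In terms of the Green strain this comparison is a quadratic identity, and summing it over the steps gives the sharp energy–dissipation inequality. Apart from textbook facts, we use only the static rigidity estimate of Friesecke, James and Müller. The proof also gives uniqueness of the limit, and it extends to arbitrary Poisson ratio.

## 1. Introduction

### Known results

The theorem in question is [FK, Theorems 2.2 and 2.3, with Proposition 2.1]. Its proof builds on the static plate theory of [FJM, LM] and on an abstract convergence theorem for metric gradient flows [O, SS]. It has four further parts:

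1. The three-dimensional dissipation is shown to be a complete metric (Lemmas 4.4 and 4.5).
2. Generalized convexity estimates give a global formula for the slope of the limit energy (Lemmas 4.8 and 4.9).
3. The slopes are shown to be lower semicontinuous as the thickness vanishes (Lemma 5.5 and Theorem 5.10). This is the core of the paper. It uses a three-parameter family of mutual recovery sequences and a second-order expansion of their rotation fields.
4. A second formula for the slope leads to the plate equations (Lemma 6.1).

Friedrich, Kružík and Valdman [FKV] gave another existence proof for the limit problem, which relies on lemmas of [FK].

Badal, Friedrich and Machill [BFM] gave a second derivation of the plate equations as part of a thermoviscoelastic theory. They start from time-continuous weak solutions, with $p>4$ and identity boundary data, and pass to the limit in the equations. To bound the strain rates they prove a generalized Korn inequality on thin domains with optimal scaling.

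The analogous results for beams [FM] and rods [NR] again rest on lower semicontinuity of slopes. I know of no shorter proof of the theorem of [FK].

### What is new

The main contribution is the proof, which rests on three observations.

- **The Green strain is quadratic in the deformation.** A perturbation changes it by an explicit expression, so no rotation field has to be constructed for the perturbed deformation.
- **Only the direction of motion needs to be lifted to three dimensions.** We compare the minimizer of a time step with $y+\tau\psi_h$, where $y$ is the previous state and $\psi_h$ does not depend on $y$. This is Lemma 5. With a telescoping sum, it replaces parts 1–3 above and the abstract convergence theorem.
- **The limit problem is a smooth ordinary differential equation in a Hilbert space.** Its slope and curves of maximal slope are read off from the chain rule. This replaces part 4 and gives uniqueness.

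We use no three-dimensional slope or Euler–Lagrange equation, no variational interpolant and no generalized Korn inequality. The static compactness and recovery statements are proved below. We also keep the body force, which is set to zero in the proofs of [FK].

Two conclusions go beyond [FK]. The limit is unique, so no subsequence is needed. The assumption of zero Poisson ratio can also be removed (Section 7), a point left open in [FK, Remark 5.11].

### Ideas taken from elsewhere

Fleißner [Fl] introduced a lower bound on a Moreau–Yosida difference quotient as an abstract criterion for the convergence of minimizing movements. Lemma 5 is a bound of this type. Our point is that for plates it can be checked directly; we do not invoke her theorem.

The fields $\psi_h$ come from the recovery ansatz of [FJM], and similar test fields are used for equilibria in [MP]. The static arguments in Section 4 follow the ideas of [FJM, LM, FK]. The closing argument is the energy–dissipation principle of De Giorgi [AGS, SS]. For rods, a Hilbert space formulation and uniqueness of the limit appear in [NR].

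## 2. Setting and statement

Let $S\subset\mathbb R^2$ be a bounded Lipschitz domain. (If $S$ has several components, apply Lemma 3 to each.) Put $\Omega=S\times(-\frac12,\frac12)$ and $\Gamma=\partial S\times(-\frac12,\frac12)$. We write
$$x=(x',x_3),\quad \nabla'=(\partial_1,\partial_2),\quad \nabla_h=(\nabla',h^{-1}\partial_3),\quad e(u)=\operatorname{sym}\nabla'u,\quad a\odot b=\operatorname{sym}(a\otimes b).$$
Functions on $S$ are also regarded as functions on $\Omega$, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. Planar vectors and $2\times2$ matrices are padded with zeros. The upper left $2\times2$ block of a matrix $F$ is denoted by $F''$.

### The material

Fix $p>3$, $0<\alpha<1$ and $f\in L^\infty(\Omega)$. We assume the following, with constants $c,C>0$.

**(W)** $W:\mathbb R^{3\times3}\to[0,\infty]$ is continuous, is $C^3$ near $SO(3)$, and vanishes on $SO(3)$. It satisfies $W(RF)=W(F)$ for $R\in SO(3)$, and $W(F)\ge c\operatorname{dist}^2(F,SO(3))$.

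**(P)** $P:\mathbb R^{3\times3\times3}\to[0,\infty)$ is convex and $C^1$, with $c|Z|^p\le P(Z)\le C|Z|^p$ and $|\partial P(Z)|\le C|Z|^{p-1}$.

**(D)** $D:GL_+(3)\times GL_+(3)\to[0,\infty)$ vanishes on the diagonal, and its square $D^2$ is $C^3$ near $SO(3)\times SO(3)$. It satisfies $D(R_1F_1,R_2F_2)=D(F_1,F_2)$ for $R_1,R_2\in SO(3)$, and $D(F,\mathrm{Id})\ge c\operatorname{dist}(F,SO(3))$ near $SO(3)$. We set $D=\infty$ outside its domain.

The quadratic forms $Q_W=\partial_F^2W(\mathrm{Id})$ and $Q_D=\frac12\partial^2_{F_1}D^2(\mathrm{Id},\mathrm{Id})$ are positive definite on symmetric matrices, by the lower bounds in (W) and (D). They define scalar products $\langle\cdot,\cdot\rangle_W$ and $\langle\cdot,\cdot\rangle_D$ on $\mathcal H=L^2(\Omega;\mathbb R^{3\times3}_{\rm sym})$, with
$$\|E\|_W^2=\int_\Omega Q_W(E),\qquad \|E\|_D^2=\int_\Omega Q_D(E).$$
The last assumption is zero Poisson ratio in the direction $e_3$.

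**(Z)** For $Q\in\{Q_W,Q_D\}$ and $G\in\mathbb R^{2\times2}_{\rm sym}$, the function $a\mapsto Q(G+a\odot e_3)$ on $\mathbb R^3$ is minimal at $a=0$.

Equivalently, $E\mapsto E''$ is an orthogonal projection for both scalar products. These hypotheses are all contained in those of [FK].

### The three-dimensional scheme

Fix boundary data $\hat z=(\hat u,\hat v)\in W^{2,\infty}(S;\mathbb R^2)\times W^{3,\infty}(S)$. Write a deformation as
$$y=(x'+h^2U,\ hx_3+hV).$$
Let $\mathscr S_h$ be the set of $y\in W^{2,p}(\Omega;\mathbb R^3)$ with $U=\hat u-x_3\nabla\hat v$ and $V=\hat v$ on $\Gamma$. Define
$$\phi_h(y)=\frac1{h^4}\int_\Omega W(\nabla_hy)+\frac1{h^{\alpha p}}\int_\Omega P(\nabla_h^2y)-\frac1h\int_\Omega fy_3,\qquad
\mathcal D_h^2(y,\tilde y)=\frac1{h^4}\int_\Omega D^2(\nabla_hy,\nabla_h\tilde y).$$
A *discrete solution* with step $\tau>0$ and initial value $y^0$ is a function $Y(t)=y^{\lceil t/\tau\rceil}$, $t\geq0$, where
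$$y^n\in\operatorname*{argmin}_{y\in\mathscr S_h}\Big\{\phi_h(y)+\frac1{2\tau}\mathcal D_h^2(y^{n-1},y)\Big\},\qquad n\ge1.\tag{1}$$

### The plate

Let $X=H^1_0(S;\mathbb R^2)\times H^2_0(S)$, with norm $\|\cdot\|$, and let $\mathscr S_0=\hat z+X$. For $z=(u,v)\in\mathscr S_0$ and $\zeta=(\xi,\eta)\in X$, the von Kármán strain and its derivative are
$$G(z)=e(u)+\tfrac12\nabla v\otimes\nabla v-x_3\nabla^2v,\qquad L_z\zeta=e(\xi)+\nabla v\odot\nabla\eta-x_3\nabla^2\eta.$$
Set
$$\phi_0(z)=\tfrac12\|G(z)\|_W^2-\int_\Omega f\,(v+x_3),\qquad \mathcal D_0(z,\tilde z)=\|G(\tilde z)-G(z)\|_D.\tag{2}$$
Integrating in $x_3$ gives the formulas of [FK]. The load term is $\int_Sfv$ when $f$ does not depend on $x_3$.

A *weak solution* is a locally absolutely continuous curve $z:[0,\infty)\to\mathscr S_0$ such that, for a.e. $t$,
$$\langle G(z),L_z\zeta\rangle_W+\langle L_z\dot z,L_z\zeta\rangle_D=\int_\Omega f\eta\qquad\text{for all }\zeta\in X.\tag{3}$$
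Taking $\eta=0$ and $\xi=0$ in turn, and integrating in $x_3$, gives the weak form used in [FK] of the system
$$\operatorname{div}N=0,\qquad \tfrac1{12}\operatorname{div}\operatorname{div}\big(\mathbb C_W\nabla^2v+\mathbb C_D\nabla^2\dot v\big)-\operatorname{div}(N\nabla v)=\int_{-1/2}^{1/2}f\,dx_3,$$
$$N=\mathbb C_W\big(e(u)+\tfrac12\nabla v\otimes\nabla v\big)+\mathbb C_D\big(e(\dot u)+\nabla\dot v\odot\nabla v\big).$$
Here $\mathbb C_W$ and $\mathbb C_D$ are the tensors of $Q_W$ and $Q_D$ on $\mathbb R^{2\times2}_{\rm sym}$.

We recall the metric notions from [AGS]. The *slope* and the *metric derivative* are
$$|\partial\phi_0|(z)=\limsup_{\mathcal D_0(z,\tilde z)\to0}\frac{(\phi_0(z)-\phi_0(\tilde z))^+}{\mathcal D_0(z,\tilde z)},\qquad |z'|(t)=\lim_{s\to t}\frac{\mathcal D_0(z(s),z(t))}{|s-t|}.$$
The slope is a *strong upper gradient* if, along every $\mathcal D_0$-absolutely continuous curve, it is Borel and
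$$|\phi_0(z(t))-\phi_0(z(s))|\le\int_s^t|\partial\phi_0|(z)\,|z'|\qquad\text{for }s\le t.$$
A *curve of maximal slope* is a locally $\mathcal D_0$-absolutely continuous curve with
$$\tfrac d{dt}\phi_0(z)\le-\tfrac12|z'|^2-\tfrac12|\partial\phi_0|^2(z)\qquad\text{a.e.}$$

Finally, we write $y_h\rightsquigarrow z=(u,v)$ if
$$\int_{-1/2}^{1/2}U_h\,dx_3\rightharpoonup u\ \text{ weakly in }H^1(S;\mathbb R^2),\qquad \int_{-1/2}^{1/2}V_h\,dx_3\to v\ \text{ strongly in }H^1(S).$$
This is the $\pi\sigma$-convergence of [FK].

**Theorem 1.** *Assume (W), (P), (D), (Z), and let $z_0\in\mathscr S_0$.*

**(a)** *The slope $|\partial\phi_0|$ is a strong upper gradient, and the curves of maximal slope are exactly the weak solutions. There is exactly one such curve $z$ with $z(0)=z_0$. It is bounded and smooth in time, and $\dot z\in L^2(0,\infty;X)$.*

**(b)** *For every $M$ there is $h_0>0$ such that discrete solutions exist whenever $h<h_0$, $\tau>0$, $y^0\in\mathscr S_h$ and $\phi_h(y^0)\le M$.*

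**(c)** *There are $y_h^0\in\mathscr S_h$ with $y_h^0\rightsquigarrow z_0$ and $\phi_h(y_h^0)\to\phi_0(z_0)$ as $h\to0$.*

**(d)** *Take any initial values as in (c), any steps $\tau_h\to0$, and any corresponding discrete solutions $Y_h$. Then*
$$Y_h(t)\rightsquigarrow z(t)\quad\text{and}\quad\phi_h(Y_h(t))\to\phi_0(z(t))\qquad\text{for every }t\ge0.$$

Throughout, $h$ is small. Constants may depend on the data, on the energy bound $M$ and on fixed test functions, but not on $h$, $\tau$ or $t$.

## 3. The plate problem is an ODE: proof of (a)

Put $(\zeta,\tilde\zeta)_z=\langle L_z\zeta,L_z\tilde\zeta\rangle_D$ and $|\zeta|_z=\|L_z\zeta\|_D$. We have
$$\|L_z\zeta\|_2^2=\|e(\xi)+\nabla v\odot\nabla\eta\|_2^2+\tfrac1{12}\|\nabla^2\eta\|_2^2.$$
The inequalities of Poincaré and Korn, with the embedding $H^1(S)\subset L^4(S)$, therefore give
$$\|\eta\|_{H^2}\le C|\zeta|_z,\qquad \|\zeta\|\le C(1+\|v\|_{H^2})|\zeta|_z,\qquad |\zeta|_z\le C(1+\|v\|_{H^2})\|\zeta\|.\tag{4}$$
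Since $G$ is quadratic, $G(z+\zeta)-G(z)=L_{z+\zeta/2}\,\zeta$. Hence
$$\mathcal D_0(z,z+\zeta)=|\zeta|_{z+\zeta/2}=|\zeta|_z+O(\|\zeta\|^2).\tag{5}$$
By (4) and (5), a bound on $\mathcal D_0(\hat z,z)$ bounds first $v$ and then $u$. So $\mathcal D_0$ and the norm distance have the same bounded sets, and they are bi-Lipschitz equivalent on each of them. In particular, $G$ is injective and the two distances have the same locally absolutely continuous curves. These curves are differentiable a.e., since $X$ is a Hilbert space.

Define the gradient $g(z)\in X$ by
$$(g(z),\zeta)_z=d\phi_0(z)\zeta=\langle G(z),L_z\zeta\rangle_W-\int_\Omega f\eta\qquad\text{for all }\zeta\in X.\tag{6}$$
Both $(\cdot,\cdot)_z$ and $d\phi_0(z)$ are continuous polynomials in $z$, and inversion of operators is smooth. By (4), $g$ is therefore well defined, smooth, and bounded on bounded sets. From (5) and (6) we read off
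$$|\partial\phi_0|(z)=|g(z)|_z,\qquad |z'|=|\dot z|_z\ \text{ a.e.}$$

Along a locally absolutely continuous curve, $\phi_0(z)$ is locally absolutely continuous with derivative $(g(z),\dot z)_z$. By Cauchy–Schwarz, the slope is a strong upper gradient. Completing the square gives
$$\frac d{dt}\phi_0(z)+\tfrac12|\dot z|_z^2+\tfrac12|g(z)|_z^2=\tfrac12|\dot z+g(z)|_z^2.\tag{7}$$
Thus $z$ is a curve of maximal slope if and only if $\dot z=-g(z)$ a.e. By (6), this equation is exactly (3).

By the Picard–Lindelöf theorem, $\dot z=-g(z)$ has a unique maximal solution with $z(0)=z_0$, and this solution is smooth. It satisfies $\frac d{dt}\phi_0(z)=-|\dot z|_z^2$. Since $\|v\|_{H^2}\le C(1+\mathcal D_0(\hat z,z))$, we have
$$\phi_0(z)\ge c\,\mathcal D_0^2(\hat z,z)-C.$$
So $z$ and $\dot z=-g(z)$ stay bounded, and the solution is global. Finally $\int_0^\infty|\dot z|_z^2\le\phi_0(z_0)-\inf\phi_0$, so $\dot z\in L^2(0,\infty;X)$ by (4). ∎

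## 4. Static facts: proof of (b) and (c)

To a deformation $y$ we attach its scaled displacement gradient and its scaled Green strain:
$$
\begin{aligned}
A_h(y)&=\frac{\nabla_hy-\mathrm{Id}}h=\begin{pmatrix}h\nabla'U&\partial_3U\\ \nabla'V&h^{-1}\partial_3V\end{pmatrix},\\
E_h(y)&=\frac{(\nabla_hy)^T\nabla_hy-\mathrm{Id}}{2h^2}=\frac1h\operatorname{sym}A_h+\frac12A_h^TA_h.
\end{aligned}\tag{8}
$$
We omit the argument when it is clear. We also put $J(v)=e_3\otimes\nabla v-\nabla v\otimes e_3$, so that
$$J(v)^TJ(\eta)=\nabla v\otimes\nabla\eta+(\nabla v\cdot\nabla\eta)\,e_3\otimes e_3.\tag{9}$$

**Lemma 2 (Taylor expansion).** *Let $y$ and $\tilde y$ both satisfy*
$$\|\nabla_hy-\mathrm{Id}\|_\infty\le Ch^\alpha,\qquad \|E_h(y)\|_2\le C.\tag{10}$$
*Then their strains $E=E_h(y)$ and $\tilde E=E_h(\tilde y)$ satisfy*
$$\frac1{h^4}\int_\Omega\big(W(\nabla_h\tilde y)-W(\nabla_hy)\big)=\tfrac12\|\tilde E\|_W^2-\tfrac12\|E\|_W^2+O(h^\alpha)\|\tilde E-E\|_2,\tag{11}$$
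$$\mathcal D_h^2(y,\tilde y)=(1+O(h^\alpha))\,\|\tilde E-E\|_D^2.\tag{12}$$
*In particular, $h^{-4}\int_\Omega W(\nabla_hy)=\frac12\|E\|_W^2+O(h^\alpha)$.*

*Proof.* For $F$ near $\mathrm{Id}$, let $\epsilon=\frac12(F^TF-\mathrm{Id})$. By polar decomposition and frame indifference, we may replace $F$ in the arguments of $W$ and $D$ by $\sqrt{\mathrm{Id}+2\epsilon}=\mathrm{Id}+\epsilon+O(|\epsilon|^2)$.

Thus $W(F)=\frac12Q_W(\epsilon)+r(\epsilon)$, where $r$ is $C^3$ and $|\partial r(\epsilon)|\le C|\epsilon|^2$. Likewise $D^2(F,\tilde F)$ is a $C^3$ function of $(\epsilon,\tilde\epsilon)$. It is nonnegative and zero on the diagonal, so its gradient vanishes there too. Taylor's formula gives
$$|r(\tilde\epsilon)-r(\epsilon)|\le C(|\epsilon|+|\tilde\epsilon|)^2|\tilde\epsilon-\epsilon|,\qquad D^2(F,\tilde F)=\big(1+O(|\epsilon|+|\tilde\epsilon|)\big)\,Q_D(\tilde\epsilon-\epsilon).$$
Insert $\epsilon=h^2E$ and $\tilde\epsilon=h^2\tilde E$, which are $O(h^\alpha)$ in $L^\infty$ and $O(h^2)$ in $L^2$, and integrate. For the last claim take $\tilde y=(x',hx_3)$. ∎

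The next lemma uses the one result that we quote.

**Rigidity** [FJM, Theorem 6]. *There is $C=C(S)$ such that, for small $h$ and every $y\in H^1(\Omega;\mathbb R^3)$, there are $R\in H^1(S;\mathbb R^{3\times3})$ and a constant $\bar R\in SO(3)$ with*
$$\|\nabla_hy-R\|_2+h\|\nabla R\|_2+h\|\nabla_hy-\bar R\|_2\le C\|\operatorname{dist}(\nabla_hy,SO(3))\|_2.\tag{13}$$

**Lemma 3 (Bounds and compactness).** *Fix $M$.*

*(i) Every $y\in\mathscr S_h$ with $\phi_h(y)\le M$ satisfies (10), $\|\nabla_h^2y\|_p\le Ch^\alpha$ and $\phi_h(y)\ge-C$.*

*(ii) Let $h\to0$ and $y_h\in\mathscr S_h$ with $\phi_h(y_h)\le M$. Then a subsequence satisfies $y_h\rightsquigarrow z$ for some $z=(u,v)\in\mathscr S_0$. Along any sequence with this energy bound and with $y_h\rightsquigarrow z$,*
$$A_h\to J(v)\ \text{ in }L^2,\qquad E_h''\rightharpoonup G(z)\ \text{ in }L^2,\qquad \liminf\phi_h(y_h)\ge\phi_0(z).\tag{14}$$

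*Proof.* (i) Let $m\ge0$ be such that $m^2$ is the sum of the $W$ and $P$ terms in $\phi_h(y)$. The right side of (13) is at most $Ch^2m$.

For $i=1,2$, the mean of $\partial_iy$ over $\Omega$ is determined by the values on $\Gamma$, and equals $e_i+O(h)$. Hence $|\bar Re_i-e_i|\le Ch(1+m)$ for $i=1,2$. Taking the cross product gives the same bound for $i=3$. So $\|A_h\|_2\le C(1+m)$.

By (8) and Poincaré's inequality on horizontal slices, $\|V\|_2\le C(1+m)$. Therefore
$$m^2=\phi_h(y)+\int_\Omega f\,(V+x_3)\le\phi_h(y)+C(1+m).$$
This gives $m\le C$ and $\phi_h(y)\ge-C$. By (P), $\|\nabla\nabla_hy\|_p\le\|\nabla_h^2y\|_p\le Ch^\alpha$. Since $p>3$ and $\|\nabla_hy-\mathrm{Id}\|_2\le Ch$, the Sobolev embedding gives the first bound in (10). The second follows because $|F^TF-\mathrm{Id}|\le C\operatorname{dist}(F,SO(3))$ for bounded $F$.

(ii) Take $R_h$ from (13) and put $B_h=(R_h-\mathrm{Id})/h$. Then $\|A_h-B_h\|_2\le Ch$, and $B_h$ is bounded in $H^1(S)$. Along a subsequence, $A_h$ therefore converges strongly in $L^2$ to some $A\in H^1(S;\mathbb R^{3\times3})$.

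From $|A_h|^2\le|B_h|^2+2|A_h||A_h-B_h|$ and $\|A_h\|_\infty\le Ch^{\alpha-1}$ we get
$$\|A_h\|_4^2\le\|B_h\|_4^2+Ch^\alpha\le C.$$
So $A_h^TA_h\rightharpoonup A^TA$ in $L^2$. By (8) and (10), $h^{-1}\operatorname{sym}A_h$ is bounded in $L^2$. Hence $A$ is skew-symmetric and $e(U_h)$ is bounded in $L^2$.

By (8), $\partial_3U_h$ and $\nabla V_h$ are bounded in $L^2$ as well. Korn's and Poincaré's inequalities on horizontal slices, with the boundary conditions, now bound $(U_h,V_h)$ in $H^1(\Omega)$. Pass to a further subsequence with a weak limit $(U,V)$.

Letting $h\to0$ in the matrix in (8) gives $A''=0$ and $\partial_3V=0$, so $V=v(x')$. Since $A$ is skew-symmetric, it also gives
$$A=J(v),\qquad \partial_3U=-\nabla v,\qquad V_h\to v\ \text{ strongly in }H^1(\Omega).$$
Thus $v\in H^2(S)$ and $U=u-x_3\nabla v$ with $u\in H^1(S;\mathbb R^2)$. The traces on $\Gamma$ pass to the limit, so $v=\hat v$, $u=\hat u$ and $\nabla v=\nabla\hat v$ on $\partial S$. Hence $z=(u,v)\in\mathscr S_0$ and $y_h\rightsquigarrow z$. By (9),
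$$E_h''=e(U_h)+\tfrac12(A_h^TA_h)''\rightharpoonup G(z).$$
By Lemma 2 and (Z),
$$\phi_h(y_h)\ge\tfrac12\|E_h''\|_W^2-\int_\Omega f\,(V_h+x_3)-Ch^\alpha,$$
and weak lower semicontinuity completes (14) along the subsequence. If $y_h\rightsquigarrow z$ is given, this argument applies to every subsequence and yields the same $z$. So (14) then holds along the whole sequence. ∎

**Proof of (b).** Comparing with $y^{n-1}$ shows that (1) may be restricted to $\{\phi_h\le M\}$. By Lemma 3(i), this set is bounded in $W^{2,p}$. For small $h$, its scaled gradients lie in a fixed closed ball about $\mathrm{Id}$ on which $W$ and $D^2$ are smooth. The embedding $W^{2,p}\subset C^1(\overline\Omega)$ is compact and $P$ is convex, so the direct method gives a minimizer. ∎

**Kirchhoff–Love fields.** For $\zeta=(\xi,\eta)\in W^{2,\infty}(S;\mathbb R^2)\times W^{3,\infty}(S)$ and $\theta\in C_c^\infty(S)$, let
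$$\psi_h[\zeta,\theta]=\big(h^2(\xi-x_3\nabla\eta),\ h\eta\big)+h^3x_3\theta\,e_3.$$
Differentiating gives, uniformly on $\Omega$,
$$h^{-1}\nabla_h\psi_h=J(\eta)+h\big(\nabla\xi-x_3\nabla^2\eta+\theta\,e_3\otimes e_3\big)+O(h^2),\qquad \nabla_h^2\psi_h=O(h).\tag{15}$$

**Proof of (c).** Let $z=(u,v)\in\hat z+C_c^\infty(S;\mathbb R^3)$ and $y_h=(x',hx_3)+\psi_h[z,\theta]$. Then $y_h\in\mathscr S_h$, and the $x_3$-average of $(U_h,V_h)$ equals $z$. By (8), (9) and (15),
$$E_h(y_h)\to E:=G(z)+\big(\theta+\tfrac12|\nabla v|^2\big)e_3\otimes e_3\qquad\text{uniformly}.$$
The $P$ term in $\phi_h(y_h)$ is $O(h^{p(1-\alpha)})$. So Lemma 2 gives $\phi_h(y_h)\to\frac12\|E\|_W^2-\int_\Omega f(v+x_3)$.

Now let $z\to z_0=(u_0,v_0)$ in norm and $\theta\to-\frac12|\nabla v_0|^2$ in $L^2(S)$. Then $E\to G(z_0)$ in $L^2$, and a diagonal sequence has the required properties. ∎

## 5. One explicit step

Let $\tau=\tau_h\to0$. For $y\in\mathscr S_h$ with $\phi_h(y)\le M$, define the gain per unit time in one step of the scheme:
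$$\Delta_h(y)=\sup_{\tilde y\in\mathscr S_h}\Big\{\frac{\phi_h(y)-\phi_h(\tilde y)}\tau-\frac{\mathcal D_h^2(y,\tilde y)}{2\tau^2}\Big\}.$$
The choice $\tilde y=y$ shows that $\Delta_h\ge0$.

**Lemma 4 (Strain increment).** *Let $y_h\in\mathscr S_h$, $\phi_h(y_h)\le M$ and $y_h\rightsquigarrow z$. Let $\zeta$ and $\theta$ be smooth and compactly supported in $S$. Then $\tilde y_h=y_h+\tau\psi_h[\zeta,\theta]$ belongs to $\mathscr S_h$, satisfies (10), and*
$$T_h:=\frac{E_h(\tilde y_h)-E_h(y_h)}\tau\ \to\ T:=L_z\zeta+(\theta+\nabla v\cdot\nabla\eta)\,e_3\otimes e_3\qquad\text{strongly in }L^2.$$

*Proof.* Put $A_h=A_h(y_h)$ and $\Psi_h=h^{-1}\nabla_h\psi_h$. Formula (8) gives the exact identity
$$T_h=\frac1h\operatorname{sym}\Psi_h+\operatorname{sym}(A_h^T\Psi_h)+\frac\tau2\Psi_h^T\Psi_h.$$
By (15), the first term tends to $e(\xi)-x_3\nabla^2\eta+\theta\,e_3\otimes e_3$, and $\Psi_h\to J(\eta)$ uniformly. So the third term tends to $0$. By (14), the second tends to $\operatorname{sym}(J(v)^TJ(\eta))$ in $L^2$, which is given by (9).

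The bounds (10) for $\tilde y_h$ follow from those for $y_h$, because $\Psi_h$ is bounded in $L^\infty$ and $T_h$ in $L^2$. Finally, $\psi_h=0$ on $\Gamma$. ∎

**Lemma 5 (One-step estimate).** *If $y_h\in\mathscr S_h$, $\phi_h(y_h)\le M$ and $y_h\rightsquigarrow z$, then*
$$\liminf_{h\to0}\Delta_h(y_h)\ge\tfrac12|g(z)|_z^2.$$

*Proof.* Pass to a subsequence that realizes the lower limit and along which $E_h=E_h(y_h)\rightharpoonup E$ in $\mathcal H$. By (14), $E''=G(z)$. We test the supremum with $\tilde y_h$ from Lemma 4. By (11) and (12),
$$\frac1{\tau h^4}\int_\Omega\big(W(\nabla_h\tilde y_h)-W(\nabla_hy_h)\big)=\langle E_h,T_h\rangle_W+\frac\tau2\|T_h\|_W^2+O(h^\alpha)\to\langle E,T\rangle_W,$$
$$\frac1{\tau^2}\mathcal D_h^2(y_h,\tilde y_h)=(1+O(h^\alpha))\|T_h\|_D^2\to\|T\|_D^2.$$
By (P), (15), Hölder's inequality and Lemma 3(i),
$$\frac1{\tau h^{\alpha p}}\int_\Omega\big|P(\nabla_h^2\tilde y_h)-P(\nabla_h^2y_h)\big|\le Ch^{1-\alpha p}\int_\Omega\big(|\nabla_h^2y_h|+h\big)^{p-1}\le Ch^{1-\alpha}\to0.$$
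The load contributes $h^{-1}\int_\Omega f\,\psi_h\cdot e_3\to\int_\Omega f\eta$. Hence
$$\liminf\Delta_h(y_h)\ge-\langle E,T\rangle_W+\int_\Omega f\eta-\tfrac12\|T\|_D^2.$$

The right side is continuous in $(\zeta,\theta)\in X\times L^2(S)$, so the inequality holds for all such pairs. Choose $\zeta=-g(z)$ and $\theta=-\nabla v\cdot\nabla\eta$. Then $T=L_z\zeta$, and $\langle E,T\rangle_W=\langle G(z),T\rangle_W$ by (Z). By (6), the right side equals
$$-(g(z),\zeta)_z-\tfrac12|\zeta|_z^2=\tfrac12|g(z)|_z^2.\qquad∎$$

## 6. Convergence: proof of (d)

Take any sequence $h\to0$. The energy does not increase along the scheme, so all iterates $y_h^n$ satisfy $\phi_h(y_h^n)\le M$ for a fixed $M$.

**Step 1: a discrete energy inequality.** By (1), the supremum defining $\Delta_h(y_h^{n-1})$ is attained at $y_h^n$. That is,
$$\phi_h(y_h^n)+\frac1{2\tau}\mathcal D_h^2(y_h^{n-1},y_h^n)+\tau\Delta_h(y_h^{n-1})=\phi_h(y_h^{n-1}).$$
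Let $\gamma_h:[0,\infty)\to\mathcal H$ be the piecewise affine function with $\gamma_h(n\tau)=E_h(y_h^n)''$. By (12) and (Z),
$$\frac1\tau\mathcal D_h^2(y_h^{n-1},y_h^n)\ge(1-Ch^\alpha)\int_{(n-1)\tau}^{n\tau}\|\dot\gamma_h\|_D^2\,ds.$$
Sum over $1\le n\le\lceil t/\tau\rceil$ and use $\Delta_h\ge0$. For every $t\ge0$ we obtain
$$\phi_h(Y_h(t))+\frac{1-Ch^\alpha}2\int_0^t\|\dot\gamma_h\|_D^2\,ds+\int_0^{(t-\tau)^+}\Delta_h(Y_h(s))\,ds\le\phi_h(y_h^0).\tag{16}$$

**Step 2: the limit curve.** By (16) and Lemma 3(i), $\dot\gamma_h$ is bounded in $L^2(0,\infty;\mathcal H)$. Pass to a subsequence along which it converges weakly to some $\Lambda$.

We have $\gamma_h(0)\rightharpoonup G(z_0)$ by (14), and $\|E_h(Y_h(t))''-\gamma_h(t)\|_2\le C\sqrt\tau$ by Cauchy–Schwarz. Therefore
$$E_h(Y_h(t))''\rightharpoonup\gamma(t):=G(z_0)+\int_0^t\Lambda\,ds\qquad\text{for every }t\ge0.$$
Fix $t$. By Lemma 3(ii), every subsequence of $Y_h(t)$ has a further subsequence converging to a point of $\mathscr S_0$, and $G$ maps this point to $\gamma(t)$. Since $G$ is injective, there is only one such point; call it $z(t)$. Thus $Y_h(t)\rightsquigarrow z(t)$ for every $t$, with no further extraction, and $z(0)=z_0$.

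For $s\le t$ we have $\mathcal D_0(z(s),z(t))=\|\gamma(t)-\gamma(s)\|_D\le\int_s^t\|\Lambda\|_D$. So $z$ is locally absolutely continuous, and $|\dot z|_z\le\|\Lambda\|_D$ a.e.

**Step 3: passing to the limit.** In (16), apply weak lower semicontinuity to the first integral. Apply Fatou's lemma and Lemma 5 to the second, whose integrand is a nonnegative step function. This gives
$$\limsup_{h\to0}\phi_h(Y_h(t))+\frac12\int_0^t\big(|\dot z|_z^2+|g(z)|_z^2\big)\,ds\le\phi_0(z_0).$$
By the integrated form of (7), this is the same as
$$\Big[\limsup_{h\to0}\phi_h(Y_h(t))-\phi_0(z(t))\Big]+\frac12\int_0^t|\dot z+g(z)|_z^2\,ds\le0.$$
By (14), $\liminf\phi_h(Y_h(t))\ge\phi_0(z(t))$. So both terms are nonnegative, and both vanish. Hence $\phi_h(Y_h(t))\to\phi_0(z(t))$ for every $t$, and $\dot z=-g(z)$ a.e.

Thus $z$ is the unique curve from (a). Since it does not depend on the subsequence, the whole family converges. This completes the proof of Theorem 1. ∎

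## 7. A by-product: arbitrary Poisson ratio

Without (Z), the transverse strain must be kept as a variable, as anticipated in [FK, Remark 5.11]. The corresponding effect is known for linear plates, where it produces a memory term [Li], and for rods [NR].

Enlarge $\mathscr S_0$ and $X$ by a factor $L^2(\Omega;\mathbb R^3)$, writing $z=(u,v,b)$ and $\zeta=(\xi,\eta,\beta)$. Add $b\odot e_3$ to $G(z)$ and $\beta\odot e_3$ to $L_z\zeta$, and keep the definitions (2) and (3). Let $y_h\rightsquigarrow z$ include the additional requirement $E_h(y_h)\rightharpoonup G(z)$ in $\mathcal H$.

**Theorem 6.** *With these definitions, Theorem 1 holds under (W), (P) and (D) alone.*

*Proof.* We list the changes.

1. In Section 3, the term $\beta\odot e_3$ occupies matrix entries on which the rest of $L_z\zeta$ vanishes. So (4) still holds. The map $G$ is still quadratic, and the rest of the section is unchanged.

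2. In Lemma 3(ii), also extract a weak limit of $E_h$. Its third row and column define $b$, and then $E_h\rightharpoonup G(z)$.

3. In $\psi_h$, replace $h^3x_3\theta e_3$ by $h^3\int_0^{x_3}\theta(x',s)\,ds$, with $\theta\in C_c^\infty(\Omega;\mathbb R^3)$. This term vanishes on $\Gamma$ and changes $(U_h,V_h)$ by $O(h)$ in $H^1$. Formula (15) holds with $\theta\otimes e_3$ in place of $\theta\,e_3\otimes e_3$.

4. The limit strains in the proof of (c) and in Lemma 4 become
$$E=G(z)''+\big(\theta+\tfrac12|\nabla v|^2e_3\big)\odot e_3,\qquad T=(L_z\zeta)''+\big(\theta+(\nabla v\cdot\nabla\eta)e_3\big)\odot e_3.$$
In (c), let $\theta\to b_0-\frac12|\nabla v_0|^2e_3$ in $L^2(\Omega;\mathbb R^3)$, and choose the diagonal sequence so that also $E_h\to G(z_0)$ in $L^2$. In Lemma 5, choose $\theta=\beta-(\nabla v\cdot\nabla\eta)e_3$, so that again $T=L_z\zeta$.

5. Assumption (Z) was used three times: in the energy bound of Lemma 3(ii), at the end of Lemma 5, and in Step 1 of Section 6. Each time it served only to replace a strain by its upper left block. By item 2 the full strain now converges weakly to $G(z)$. We therefore keep the full strain at these places and throughout Section 6. ∎

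The additional equation, obtained from (3) with $\xi=0$ and $\eta=0$, says that the total stress applied to $e_3$ vanishes throughout the plate.
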